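# Liouvillian and classical functions and their inverses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1925 Ritt determined the elementary functions of one variable whose inverses are elementary. We solve the same problem for Liouvillian functions, for D-finite functions, and for the classical functions of Painlevé and Umemura. In particular, a Liouvillian function with a Liouvillian inverse is elementary. We also prove that, in any number of variables, a Liouvillian map with a Liouvillian inverse is a composite of triangular maps and permutations.

## 1. Introduction

Starting from $\mathbb C(x_1,\dots,x_n)$, we obtain four increasing classes of functions by finitely many adjunctions. Algebraic elements are always allowed.

- *Elementary*: adjoin exponentials and logarithms.
- *Liouvillian*: adjoin integrals and exponentials of integrals.
- *IPV* (iterated Picard–Vessiot): adjoin invertible matrices $Y$ for which the entries of all $(\partial_iY)Y^{-1}$ are already present.
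- *Classical* [U]: pass to strongly normal extensions. This also allows abelian functions of integrals.

A function is *D-finite* if it satisfies a nonzero linear differential equation over $\mathbb C(x)$. All statements are local, and domains may be shrunk.

The problem is to determine the members of a class whose compositional inverses belong to the same class.

### Previous results

Ritt [Ri] proved that an elementary function of one variable has an elementary inverse exactly when it is a composite of algebraic functions, $\exp$ and $\log$. Risch [Rs] gave an algebraic treatment.

For larger classes, the results I know concern particular families. Rosenlicht [Ro] excluded Liouvillian solutions of certain exponential-algebraic equations. This was applied to the Lambert function in [BCDJ]; see [WL] for a recent result of the same kind. Jaoui and Kirby [JK] showed that the error function and Bessel functions are not exponentially algebraic, which excludes elementary inverses. Harris and Sibuya [HS] determined the D-finite functions with D-finite *multiplicative* inverse.

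To my knowledge, no classification was known for compositional inverses beyond the elementary class, or in several variables.

### New results

**Theorem 1.** A nonconstant function $f$ of one variable and its inverse are both classical if and only if $f$ is a composite of algebraic functions, $\exp$, $\log$, Weierstrass functions $\wp$, and their inverses $\wp^{-1}$. If moreover $f$ is IPV, no $\wp$ is needed. If $f^{-1}$ is IPV, no $\wp^{-1}$ is needed.

In particular, if $f$ and $f^{-1}$ are both Liouvillian, or both IPV, then both are elementary.

Let $\mathcal P$ be the set of nonconstant functions of $t$ that are polynomials in $t$, or Laurent polynomials in $e^{\lambda t}$ for some $\lambda\in\mathbb C$.

**Theorem 2.** Let $f$ be transcendental.

1. $f$ is D-finite and $f^{-1}$ is classical if and only if $f=q(t)$, where $q\in\mathcal P$ and $t$ is $a(x)$, $\log a(x)$ or $\wp^{-1}(a(x))$ for an algebraic function $a$.
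2. $f$ and $f^{-1}$ are both D-finite if and only if $f(p(t))=q(t)$ for some $p,q\in\mathcal P$.

The functions in (1) satisfy first-order algebraic differential equations. Hence the inverses of $\operatorname{erf}$, $\operatorname{Ai}$, $J_0$ and $\operatorname{Li}_2$ are not classical.

Write $x=(x',x_n)$. For a class $\mathcal C$, call a local biholomorphism $(x',x_n)\mapsto(x',\varphi)$ *$\mathcal C$-triangular* if $\varphi=e^{x_n}$, or $\varphi=\log x_n$, or $P(x_n,\varphi)=0$ for a nonzero polynomial $P$ whose coefficients are functions of $x'$ in $\mathcal C$.

**Theorem 3.** Let $\mathcal C$ be the elementary, Liouvillian or IPV class. A local biholomorphism of $\mathbb C^n$ and its inverse both have components in $\mathcal C$ if and only if it is a composite of $\mathcal C$-triangular maps and permutations of the coordinates.

### Method

Srinivasan [S] proved that intermediate differential fields of an iterated antiderivative extension are again such extensions. His key step [S, Lemma 4.2] treats a field that is both a tower over the ground field and a Galois extension of another subfield. He lets that Galois group act on the tower, and corrects a generator by a term from lower in the tower so that it descends to the subfield.

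Proposition 8 carries this out when the two structures use different independent variables and have no common nonconstant ground field. The use of Maurer–Cartan forms is in the spirit of [A] and [BCFN].

## 2. Setting and standard facts

Let $\mathcal U$ be a differentially closed field of characteristic zero with $n\ge1$ commuting derivations. Let $\mathcal D$ be their $\mathcal U$-span and $C$ the field of constants. For the theorems, $\mathcal U$ is a differential closure of a field of meromorphic functions and $C=\mathbb C$.

The letters $k,A,B,E,K,M$ denote algebraically closed subfields containing $C$, of finite transcendence degree over $C$, written $\dim$. A bar denotes algebraic closure. We write $T_{K/B}$ for the space of $B$-derivations of $K$, and $\Omega_K$ for $\Omega_{K/C}$.

A *coordinate system* is a tuple $x\in\mathcal U^n$ with invertible Jacobian. It determines a commuting basis $\partial/\partial x_i$ of $\mathcal D$. A *D-field* is a field $K$ that contains a coordinate system $x$ and is stable under the $\partial/\partial x_i$. By the chain rule, it is then stable for every coordinate system it contains. A *base* is a D-field of the form $\overline{C(x)}$.

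Algebraic groups are defined over $C$ unless stated otherwise. A nontrivial connected group is *simple* if it has no proper nontrivial connected closed normal subgroup. Thus it is $\mathbb G_a$, $\mathbb G_m$, a simple abelian variety, or a group with nonabelian simple Lie algebra. Commutative groups are written additively.

For $g\in G(K)$, let $\theta_g=g^{-1}dg\in\Omega_K\otimes\mathfrak g$ be the pullback of the Maurer–Cartan form.

Let $B$ be a D-field with coordinates $y$, and let $G$ be connected. We call $K/B$ a *$G$-step with generator* $g\in G(K)$ if $K=\overline{B(g)}$, the point $g$ is generic over $B$, and all $(\partial g/\partial y_i)g^{-1}$ lie in $\mathfrak g\otimes B$.

A set is *classical over $B$* if it lies in a finite tower of steps over $B$. It is *IPV over $B$* if the groups can be taken linear. By the facts below, these notions are transitive, persist when $B$ is enlarged, and agree with those of §1.

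**(F1) Horizontal vectors** [PS]. In a differential module, horizontal vectors independent over the constants are linearly independent. If a module is spanned by horizontal vectors, so is each submodule. A differential field is linearly disjoint, over its constants, from the constants of any extension.

**(F2) Specialization** [K, PS]. Let $F$ be a differential field with algebraically closed constants. Every differential domain finitely generated as an $F$-algebra has a differential $F$-homomorphism to a field with the same constants as $F$.

Apply this to a ring containing a sequence of adjunctions, with all relevant denominators, determinants and leading coefficients inverted. It shows that allowing new constants does not change the elementary, Liouvillian or IPV class.

**(F3) Kolchin's Galois theory** [K, Ch. VI]. Steps over $B$ are exactly the algebraic closures of strongly normal extensions of $B$, and all such extensions embed in $\mathcal U$. For a $G$-step $K/B$ with generator $g$:

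- The *Galois derivations* $D_v\in T_{K/B}$, defined by $\theta_g(D_v)=v$ for $v\in\mathfrak g$, span $T_{K/B}$. They commute with the $\partial/\partial y_i$ and satisfy $[D_v,D_w]=D_{[v,w]}$.
- Intermediate D-fields $A$ correspond to connected closed subgroups $H$. The extension $K/A$ is an $H$-step. If $H$ is normal, $A/B$ is a $G/H$-step.

In particular, towers can be refined to have simple groups. Base change by a step with linear group replaces $G$ by a normal subgroup with linear quotient. Hence a step that is IPV has a linear group.

**(F4) Subfields of towers.** If $B\subsetneq K$ are D-fields and $K$ is classical over $B$, then there is a step $E/B$ with $E\cap K\ne B$.

For $n=1$ this follows from [KS, Theorem 1.3], which builds on work of Umemura and Nishioka. For any $n$ it is standard stability theory, applied to the $\omega$-stable theory of $\mathcal U$ [M]. Indeed, the type over $B$ of $u\in K\setminus B$ is analysable in the constants. So some $d\in B\langle u\rangle\setminus B$ has type internal to the constants [P, Ch. 7, §4]. This type is isolated, and its realizations in $\mathcal U$ generate a strongly normal extension.

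## 3. Four lemmas

**Lemma 4.** Let $E/k$ be a $G$-step over $k=\overline{C(x)}$, and let $A$ be an intermediate D-field with group $H$. Let $\xi:A\to\mathcal U$ be a $k$-derivation commuting with the $\partial/\partial x_i$. Then $\xi=D_w|_A$ for some $w\in\mathfrak g$. If $\xi A\subset A$, then $w$ normalizes $\mathfrak h$.

*Proof.* The differential module $\operatorname{Der}_k(A,\mathcal U)$ is spanned by the horizontal vectors $D_w|_A$, and $\xi$ is horizontal. So (F1) gives the first claim. If $D_wA\subset A$ and $v\in\mathfrak h$, then $[D_w,D_v]$ kills $A$, so $[w,v]\in\mathfrak h$. ∎

The next lemma is a form of an argument of Ax [A].

**Lemma 5.** Let $\Gamma$ be commutative, $M\subset K$, and $z\in\Gamma(K)$. There is a connected subgroup $Z\subset\Gamma_M$ such that:

- $z\in Z(K)+\Gamma(M)$;
- an $M$-linear form $\lambda$ vanishes on $\operatorname{Lie}Z$ if and only if $\lambda\theta_z=0$ in $\Omega_{K/M}$.

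*Proof.* Let $V$ be the locus of $z$ over $M$, and let $Z$ be generated by $V-V$. An invariant form vanishing on $Z$ vanishes on $V$. Conversely, a form vanishing on $V$ pulls back to zero under the alternating sum map $V^{2m}\to Z$. This map is dominant for large $m$, so the form vanishes on $Z$. ∎

A connected subgroup is determined by its Lie algebra. So $Z$ is defined over $C$ whenever $\operatorname{Lie}Z$ is.

For a $\mathfrak g$-valued form $\alpha$, put
$$\alpha^g=\theta_g-\operatorname{Ad}(g^{-1})\alpha .$$
Then $\alpha^{gu}=\theta_u+\operatorname{Ad}(u^{-1})\alpha^g$.

If $\alpha$ is *flat*, meaning $d\alpha=\frac12[\alpha,\alpha]$, then $\omega=\alpha^g$ satisfies the Maurer–Cartan equation $d\omega+\frac12[\omega,\omega]=0$. A solution of this equation that vanishes on $T_{K/B}$ has zero Lie derivatives along $T_{K/B}$. It therefore lies in $\Omega_B\otimes\mathfrak g$.

**Lemma 6.** Let $k,B\subset K$ with $k\cap B=C$, and let $\alpha\in\Omega_k\otimes\mathfrak g$.

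1. If $\alpha^w\in\Omega_B\otimes\mathfrak g$ for some $w\in G(K)$, then $\alpha^a=0$ for some $a\in G(k)$.
2. Let $\Gamma$ be commutative and $\Lambda:\operatorname{Lie}\Gamma\to\mathfrak g$ be $C$-linear. If $\alpha-\Lambda\theta_w\in\Omega_B\otimes\mathfrak g$ for some $w\in\Gamma(K)$, then $\alpha=\Lambda\theta_a$ for some $a\in\Gamma(k)$.

*Proof.* We use a zigzag construction familiar from stability theory. Consider sequences $\sigma_0,\dots,\sigma_m$ of $C$-embeddings of $K$ into a large algebraically closed field, in which consecutive terms agree on $k$ or on $B$. Choose one maximizing $d=\operatorname{trdeg}(\sigma_0K/\sigma_mK)$.

For $A=k$ or $B$, we can append an embedding that agrees with $\sigma_m$ on $A$ and whose image is free from $\sigma_0K$ over $\sigma_mA$. Maximality gives $\operatorname{trdeg}(\sigma_0K/\sigma_mA)=d$. Thus the locus over $\sigma_mK$ of a transcendence basis of $\sigma_0K$ is defined over both $\sigma_mk$ and $\sigma_mB$. It is therefore defined over $C$. So $\sigma_0K$ and $\sigma_mK$ are algebraically independent over $C$.

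In case (1), call $\omega$ equivalent to $\theta_u+\operatorname{Ad}(u^{-1})\omega$. In case (2), call it equivalent to $\omega+\Lambda\theta_u$. By hypothesis, $-\alpha$ is defined over $k$ and is equivalent to a form defined over $B$. Hence all the forms $-\sigma_i\alpha$ are equivalent.

Choose a variety $X$ with $\overline{C(X)}=k$ on which $\alpha$ is regular. We obtain a smooth variety $W$, a dominant map $(p_0,p_m):W\to X\times X$, and a morphism from $W$ to the group that makes $-p_m^*\alpha$ equivalent to $-p_0^*\alpha$.

Restrict to an irreducible subvariety on which $p_0$ is constant and $p_m$ is dominant and generically finite. There $p_0^*\alpha=0$, and its function field embeds in $k$ over $C(X)$. Thus $-\alpha$ is equivalent to $0$ over $k$. ∎

The *connection form* of a $G$-step $\overline{k(g)}$ over a base $k=\overline{C(x)}$ is
$$\alpha=\sum_i(\partial g/\partial x_i)g^{-1}\,dx_i\in\Omega_k\otimes\mathfrak g .$$
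It is flat. The form $\alpha^g$ vanishes on $\mathcal D$ and takes the value $w$ on the Galois derivation $D_w$.

**Lemma 7.** Let $\alpha$ be the connection form of a $G$-step over a base $k$. Let $k,B\subset K$ with $k\cap B=C$. Let $N\subset G$ be a closed subgroup and $v\in G(K)$. If $\alpha^v(T_{K/B})\subset\mathfrak n\otimes K$, then $N=G$.

*Proof.* Let $u$ be an abstract generic point of $G$ over $K$, and put $F=K(u)$. Extend each $\zeta\in T_{K/C}$ to $F$ by $(\zeta u)u^{-1}=\alpha(\zeta)$. Flatness means that this respects brackets.

An element killed by $T_{K/k}$ lies in $k(u)$, which is differentially isomorphic to $k(g)$. So $F$ has constants $C$ for $T_{K/C}$. Hence $F/K$ is strongly normal for these derivations, with $G$ acting by right translation.

Let $Q\subset F$ be the constants of $T_{K/B}$. The space $T_{K/C}$ is spanned by derivations preserving $B$. These normalize $T_{K/B}$, so they preserve $Q$. Thus $KQ$ is a $G$-stable differential subfield, and $KQ=F^{G_1}$ for a closed normal subgroup $G_1$.

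Since $\theta_{u^{-1}v}=\alpha^v$, the point $u^{-1}vN$ of $G/N$ is defined over $Q$. It is also generic over $K$. So it suffices to prove $G_1=G$. Passing to $G/G_1$, we may assume $F=KQ$, and must show that $G$ is trivial.

By (F1), $K$ and $Q$ are linearly disjoint over $B$. The point $u$ is defined over $\operatorname{Frac}(R\otimes_BQ)$ for some finitely generated $B$-algebra $R\subset K$. Specializing at a general $B$-point of $R$ gives $u_0\in G(Q)$, on which $G$ still acts by right translation.

Then $w=uu_0^{-1}$ lies in $G(K)$, and $\alpha^w$ vanishes on $T_{K/B}$. So $\alpha^w\in\Omega_B\otimes\mathfrak g$. Lemma 6(1) gives $a\in G(k)$ with $\alpha^a=0$. Then $a^{-1}g$ is constant, so $g\in G(k)$ and $G$ is trivial. ∎

## 4. Descent of a generator

**Proposition 8.** Let $K/B$ be an $S$-step, where $S$ is simple or a vector group. Let $k\subsetneq K_0\subset K$ be D-fields such that $k$ is a base, $k\cap B=C$, and $K_0$ is classical over $k$.

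Then $S$ is commutative. Moreover, there are a simple commutative group $G$, a linear map $L:\mathfrak s\to\mathfrak g$, and points
$$c\in S(k),\qquad g\in G(K_0\cap B),$$
such that $g$ generates a $G$-step over $k$ and $\theta_g=L\theta_c$ on $\mathcal D$. If $S$ is simple, then $\dim S\le n$.

*Proof.* Write $k=\overline{C(x)}$. Let $h$ generate $K/B$, with Galois derivations $D_v$. By (F4), choose a $G$-step $E/k$ with $E\cap K_0\ne k$. Let $g$ be its generator, $\alpha$ its connection form, and $D'_w$ its Galois derivations.

*Step 1: the symmetries of $K/B$ act over $k$.* For $v\in\mathfrak s$, put
$$\xi_v=D_v-\sum_iD_v(x_i)\,\partial/\partial x_i\in T_{K/k}.$$
The bracket $[\xi_v,\partial/\partial x_j]$ lies in the $K$-span of the $\partial/\partial x_i$ and kills $x$. So it is zero.

Let $A=E\cap K$, with group $H\subset G$. By Lemma 4, $\xi_v|_A=D'_w|_A$ for some $w$. Hence $\xi_vA\subset K\cap E=A$, and $w$ lies in the Lie algebra $\mathfrak n$ of $N=N_G(H)$.

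Put $K'=\overline{KE}$ and let $\zeta\in T_{K'/B}$. On $K$, the derivation $\zeta$ is a $K'$-combination of the $D_v$. On $A$, it is therefore a combination of the $\partial/\partial x_i$ and of the $D'_w$ with $w\in\mathfrak n$. The same holds on $E$, because $T_{E/A}$ is spanned by the $D'_w$ with $w\in\mathfrak h$. Thus $\alpha^g(\zeta)\in\mathfrak n\otimes K'$.

By Lemma 7, $H$ is normal. Replace $G$ by $G/H$, so that $E\subset K$. Now $\xi_v|_E=D'_{Lv}$ for a linear map $L:\mathfrak s\to\mathfrak g$. Equivalently,
$$\alpha^g=L\theta_h\quad\text{on }T_{K/B}.\tag{1}$$
The Maurer–Cartan equations show that $L$ is a Lie homomorphism.

*Step 2: the groups are commutative.* Whenever (1) holds with $G$ nontrivial,

$(*)$ the graph of $L$ is not the Lie algebra of an algebraic subgroup of $S\times G$.

Otherwise we could lift $h$ to a $K$-point $(h,u)$ of that subgroup, so that $\theta_u=L\theta_h$. Then $\alpha^{gu^{-1}}=\operatorname{Ad}(u)(\alpha^g-\theta_u)$ would vanish on $T_{K/B}$. This contradicts Lemma 7.

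Semisimple subalgebras are algebraic, so $(*)$ forces $S$ to be commutative. By (1) and Lemma 7, $L\mathfrak s$ lies in the Lie algebra of no proper closed subgroup. It lies in the Lie algebra of the centre of its centralizer, so $G$ is commutative.

Consequently $E\cap K_0$ is a nontrivial step over $k$. Passing to a quotient, we may assume that $G$ is simple and $E\subset K_0$. Equation (1), and hence $(*)$, still holds.

*Step 3: correcting the generator.* By (1), the closed form $\alpha-\theta_g+L\theta_h$ vanishes on $T_{K/B}$, so it is defined over $B$. Lemma 6(2), with $\Gamma=S\times G$, gives
$$\alpha=\theta_a+L\theta_c,\qquad a\in G(k),\quad c\in S(k).$$
Put $g_1=g-a$ and $h_1=h+c$. Then
$$\theta_{g_1}=L\theta_c\ \text{ on }\mathcal D,\qquad \theta_{g_1}=L\theta_{h_1}\ \text{ on }T_{K/B}.$$

Apply Lemma 5 to $(h_1,g_1)$ over $B$. The resulting group $Z$ has Lie algebra contained in the graph of $L$.

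Suppose $S$ is simple. If $Z$ were nontrivial, it would be isogenous to $S$, and its Lie algebra would be the whole graph. This contradicts $(*)$. So $g_1\in G(B)$ and $h_1\in S(B)$. Thus $c$ is generic over $B$, which gives $\dim S\le\dim k=n$.

Suppose $S$ is a vector group. Then $(*)$ gives $G\ne\mathbb G_a$. The map $Z\to S$ has finite kernel, so $Z$ is a vector group and projects trivially to $G$. Again $g_1\in G(B)$.

In both cases $g_1$ is the required point. ∎

## 5. One variable

In this section $n=1$ and $\partial$ spans $\mathcal D$. We call bases *curves*; they are the fields of dimension one.

A *special form* on a curve $k$ is a nonzero form $\mu\theta_a$, where $a\in G(k)$, $\dim G=1$ and $\mu\in\mathfrak g^*$. It is a constant multiple of
$$du,\qquad du/u,\qquad\text{or}\qquad du/\sqrt{4u^3-g_2u-g_3},\qquad u\in k\setminus C .$$

A *link* between distinct curves $k,k'$ is a pair of special forms $\alpha\in\Omega_k$, $\beta\in\Omega_{k'}$ with $\alpha(\partial)=\beta(\partial)$. Linked curves are classical over each other.

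**Proposition 9.** Two curves that are classical over each other are joined by a finite chain of links.

*Proof.* Call the curves $\overline{C(x)}$ and $\overline{C(y)}$. Let $\mathcal X$ be the set of curves joined to the first. Choose a tower of simple steps
$$\overline{C(y)}=B_0\subset\dots\subset B_m,\qquad x\in B_m .$$
Every $B_j$ is classical over every member of $\mathcal X$.

Call a D-field $B$ *good* if there are a simple commutative group $G$, a point $g\in G(B)$, a vector $0\ne v\in\mathfrak g$, and $t\in\mathcal U$ such that
$$\overline{C(t)}\in\mathcal X,\qquad\theta_g(\partial)=v\,\partial t .\tag{2}$$
A D-field containing a member of $\mathcal X$ is good, with $G=\mathbb G_a$. So $B_m$ is good. Conversely, if (2) holds with $\dim G=1$, then $\overline{C(g)}\in\mathcal X$.

*Claim.* Let $K/B$ be a simple step. If $K$ contains some $k\in\mathcal X$ and is classical over it, then $B$ is good.

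This is clear if $k\subset B$. Otherwise $k\cap B=C$, and Proposition 8 applies with $K_0=K$. It gives $\dim S=1$. Identify $\mathfrak s$ with $C$ and choose $t$ with $\partial t=\theta_c(\partial)$. The curve $\overline{C(t)}$ is equal or linked to $k$, and (2) holds. This proves the claim.

Suppose now that $K=B_j$ is good, with data (2). We show that $B=B_{j-1}$ is good. If $\dim G=1$, the claim applies.

Otherwise $G$ is a simple abelian variety. Choose $0\ne\lambda\in\mathfrak g^*$ with $\lambda v=0$. Let $S$ and $h$ be the group and generator of $K/B$, and put $\delta=\partial/\partial y$.

The form $\lambda\theta_g$ is closed and kills $\delta$, and the Galois derivations $D_w$ commute with $\delta$. Hence $\mu(w)=\lambda\theta_g(D_w)$ is constant, and $\mu$ vanishes on $[\mathfrak s,\mathfrak s]$. We have $\lambda\theta_g=\mu\theta_h$ in $\Omega_{K/B}$.

If $\mu=0$, Lemma 5 gives $g\in G(B)$, and $B$ is good.

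If $\mu\ne0$, then $S$ is commutative. The group $Z$ attached to $(h,g)$ by Lemma 5 maps onto $S$ and does not contain $0\times G$. So $Z\to S$ is an isogeny. Hence
$$eg-\phi(h)\in G(B)$$
for an integer $e\ge1$ and a homomorphism $\phi:S\to G$. By rigidity of homomorphisms to abelian varieties, $\phi$ is defined over $C$. It follows that $\theta_g(\delta)\in\mathfrak g\otimes B$, so $\delta t\in B$. Either $t\in B$, or the claim applies to the $\mathbb G_a$-step $\overline{B(t)}/B$. In both cases $B$ is good.

By descending induction $B_0$ is good. If its group $G$ had dimension at least two, the form $\lambda\theta_g$ above would be zero in $\Omega_{B_0}$. Lemma 5 would make $g$ constant, contrary to (2). So $\dim G=1$ and $B_0=\overline{C(g)}\in\mathcal X$. ∎

Now take a shortest chain
$$\overline{C(x)}=k_0,\ k_1,\ \dots,\ k_r=\overline{C(y)},$$
with links $\alpha_i\in\Omega_{k_{i-1}}$, $\beta_i\in\Omega_{k_i}$. For $0<i<r$, the ratio $\rho_i=\alpha_{i+1}/\beta_i\in k_i$ is nonconstant. Otherwise $k_{i-1}$ and $k_{i+1}$ would be equal or linked. Let $P_i=\overline{k_0\cdots k_i}$. These are D-fields.

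**Proposition 10.**

1. The curves $k_0,\dots,k_r$ are algebraically independent.
2. $P_r$ is the smallest D-field containing $x$ and $y$.
3. If $P_r$ lies in a single step over $k_0$ with linear group, then $r\le1$.

*Proof.* We first make an observation.

$(\dagger)$ Suppose that the $M$-linear relations in $\Omega_{K/M}$ among special forms $\gamma_j=\mu_j\theta_{a_j}$ are spanned by one relation $\sum c_j\gamma_j=0$ with $c_j\in C$. Then no pair $(c_i\gamma_i,-c_j\gamma_j)$ is a link.

Indeed, by Lemma 5 the hyperplane $\sum c_j\mu_j=0$ is the Lie algebra of a subgroup of $\prod G_j$ defined over $C$. Suppose the pair is a link. Intersecting with $G_i\times G_j$ gives a one-dimensional subgroup $Z'$ with Lie algebra $c_i\mu_i+c_j\mu_j=0$. The image of $(a_i,a_j)$ modulo $Z'$ is constant. So $a_i$ and $a_j$ generate the same curve, a contradiction.

Put $\omega_i=\beta_i-\alpha_i$. These forms are closed and kill $\delta=\partial/\partial x$. So they are horizontal for the Lie derivative along $\delta$.

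(1) By induction assume that $k_0,\dots,k_{r-1}$ are independent, and suppose $k_r\subset P_{r-1}$. The forms on $P_{r-1}$ that kill $\delta$ make up a space of dimension $r-1$. By (F1), there is a nontrivial relation $\sum c_i\omega_i=0$ over $C$. But $\alpha_1,\beta_1,\dots,\beta_{r-1},\alpha_r$ are independent over $C$, since the $\rho_i$ are nonconstant. This contradicts $(\dagger)$ with $M=C$.

(2) By (1), the $\omega_i$ form a basis of $\Omega_{P_r/k_0}$. Let $\xi_1,\dots,\xi_r\in T_{P_r/k_0}$ be the dual basis. Since the $\omega_i$ are closed, the $\xi_i$ commute with each other and with $\delta$.

Suppose a proper D-subfield $K$ of $P_r$ contains $x$ and $y$. By (F1), $T_{P_r/K}$ contains a nonzero $\xi=\sum e_i\xi_i$ with $e_i\in C$. We have $\beta_1(\xi)=e_1$ and $\beta_{i+1}(\xi)=e_{i+1}+\rho_i\beta_i(\xi)$. Therefore
$$0=\beta_r(\xi)=\sum_{i=1}^r e_i\,\rho_i\cdots\rho_{r-1}.$$
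This contradicts the algebraic independence of the $\rho_i$.

(3) Let $G$ be the group of the step and $H$ the subgroup belonging to $P_r$. By Lemma 4, the $\xi_i$ come from elements that normalize $\mathfrak h$. These span $\mathfrak g/\mathfrak h$ and commute modulo $\mathfrak h$. So $H$ is normal, and $G/H$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$.

Let $(g_1,\dots,g_r)$ generate $P_r/k_0$. The matrix $(\theta_{g_j}(\xi_i))$ is constant and invertible. So, for some $j$,
$$\theta_{g_j}=\sum c_i\omega_i\ \text{ in }\Omega_{P_r/k_0},\qquad c_i\in C,\quad c_r\ne0 .$$
Here $\alpha_1$ is zero, while $\beta_1,\alpha_2,\beta_2,\dots,\alpha_r,\beta_r$ are independent over $k_0$ by (1). If $r\ge2$, the link $(\alpha_r,\beta_r)$ contradicts $(\dagger)$ with $M=k_0$. ∎

**Proof of Theorem 1.** The listed functions and their inverses are classical, which gives sufficiency.

Conversely, put $y=f(x)$ and take a shortest chain, which exists by Proposition 9. By Proposition 10(2), the finitely many elements defining its links are algebraic over $\mathbb C(x,f,f',\dots)$. We may therefore regard them as holomorphic functions on a small disc.

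Integrating the $i$-th link gives
$$v_i=\Phi_i\big(c_i\Psi_i(u_i)+c_i'\big),\qquad u_i\in k_{i-1},\quad v_i\in k_i,\quad c_i,c_i'\in\mathbb C.$$
Here $\Psi_i\in\{\mathrm{id},\log,\wp^{-1}\}$ according to the type of $\alpha_i$, and $\Phi_i\in\{\mathrm{id},\exp,\wp\}$ according to the type of $\beta_i$. Nonconstant elements of one curve are algebraic functions of each other. This gives the decomposition.

If $f$ is IPV, then $P_r$ is IPV over $k_0$. By (F3), each step $P_i/P_{i-1}$ has a linear group. This is the group of $\beta_i$, so no $\Phi_i$ is $\wp$. The statement about $f^{-1}$ follows by reversing the same chain. ∎

**Proof of Theorem 2.** Let $y=f(x)$ be transcendental and D-finite, with classical inverse. Proposition 10 gives $r=1$, and $\beta_1$ is not elliptic. Put $t=\Psi_1(u_1)$. Then $k_1=\overline{\mathbb C(v)}$, where $v=t$ or $v=e^{\lambda t}$.

We finish with a standard Galois argument; compare [RS]. Take a Picard–Vessiot extension of $k_0$ containing $v$ and $y$. Its group is connected. The relative algebraic closure of $k_0(v)$ in it is again Picard–Vessiot, and its group is a connected finite cover of $\mathbb G_a$ or $\mathbb G_m$, respectively. So that field is $k_0(t)$ or $k_0(e^{\lambda t/m})$.

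The elements of this field that satisfy linear differential equations over $k_0$ form its Picard–Vessiot ring [PS, Corollary 1.38]. Thus $y$ lies in $k_0[t]$ or $k_0[e^{\pm\lambda t/m}]$. Since $y\in k_1$ and $k_0,k_1$ are independent, the coefficients are constants. So $y=q(t)$ with $q\in\mathcal P$.

If $f^{-1}$ is also D-finite, apply the same argument to the reversed link. Since $\mathcal P$ is stable under affine changes of $t$, we get $x=p(t)$ with $p\in\mathcal P$.

Conversely, in both parts $dt/dx$ is algebraic over $\mathbb C(x)$. Hence $t$ and all $e^{\lambda t}$ are D-finite in $x$, and so is $q(t)$. The inverse is classical by Theorem 1. In part (2) it is D-finite by symmetry. ∎

## 6. Several variables

Let $x$ be a coordinate system in a D-field $K$, and let $C_i$ be the kernel of $\partial/\partial x_i$ in $K$. A *move in $K$* either permutes the coordinates or replaces one coordinate $u=x_i$ by some $u^*\in K$. In the second case we require, with $\partial=\partial/\partial x_i$, that $\partial u^*\ne0$ and that one of the following holds:

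- (a) $u^*$ is algebraic over $C_i(u)$;
- (b) $\partial u^*$ or $\partial u^*/u^*$ is a $C_i$-multiple of $1$ or of $1/u$.

By Steinitz exchange, any two coordinate systems in one base are joined by permutations and moves of type (a).

After adjoining logarithms to $K$, a move of type (b) factors as
$$u\ \mapsto\ \ell\ \mapsto\ \ell^*=\gamma\ell+\gamma'\ \mapsto\ u^*,\tag{3}$$
where $\ell\in\{u,\log u\}$, $u^*\in\{\ell^*,e^{\ell^*}\}$ and $\partial\gamma=\partial\gamma'=0$.

**Lemma 11.** If $K$ is IPV over $\overline{C(x)}$ and a move takes $x$ to $x^*$, then $K$ is IPV over $\overline{C(x^*)}$.

*Proof.* By (3), it suffices to treat type (a), say with $i=n$.

Take a sequence of adjunctions producing some $\gamma\in C_n$. Forget the last derivation, so that $x_n$ becomes a new constant. By (F2), $\gamma$ is IPV over $C(x_1,\dots,x_{n-1})$ for the first $n-1$ derivations.

On $C_n$ these derivations are the same for $x$ and for $x^*$. Letting $\partial/\partial x_n^*$ act as zero on the adjoined elements, we see that $\gamma$ is IPV over $C(x^*)$. Since $x_n$ is algebraic over $C_n(x_n^*)$, the lemma follows by transitivity. ∎

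**Proposition 12.** Let $K$ be a D-field containing a coordinate system $x$ and a D-subfield $B$. Suppose $K$ is IPV over both $\overline{C(x)}$ and $B$. Then finitely many moves in $K$ take $x$ into $B$.

*Proof.* We use induction on $n$, for all constant fields, and for fixed $n$ induction on $\dim K-\dim B$. There is nothing to prove if $K=B$. If a D-field lies strictly between $B$ and $K$, apply the induction hypothesis twice, using Lemma 11. So assume that $B$ is a maximal proper D-subfield. Put $k=\overline{C(x)}$.

*Step 1: moving one coordinate into $B$.* If $k\cap B\ne C$, a move of type (a) does this. Suppose $k\cap B=C$. In particular $k\ne K$.

By (F4) and maximality, $K$ lies in a $\Gamma$-step $\widetilde K/B$. Choose $\dim\Gamma$ minimal, and let $S$ be a minimal nontrivial connected closed normal subgroup of $\Gamma$. Then $S$ is simple or a vector group. Here we use that normal tori and abelian subvarieties of a connected group are central.

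Let $\widetilde B$ be the intermediate field belonging to $S$. Minimality of $\dim\Gamma$ gives $K\not\subset\widetilde B$. Hence $K\cap\widetilde B=B$ and $k\cap\widetilde B=C$.

Apply Proposition 8 to $\widetilde K/\widetilde B$ with $K_0=K$. We find that $S$ is commutative, and obtain $c\in S(k)$ and a nonconstant $g\in G(B)$ with $\theta_g=L\theta_c$ on $\mathcal D$.

Both groups are linear, by (F3). For $G$, this holds because $\overline{k(g)}\subset K$ is IPV over $k$. If $S$ is simple, then $\widetilde K=\overline{K\widetilde B}$ is IPV over $\widetilde B$.

Thus $G$ is $\mathbb G_a$ or $\mathbb G_m$, and $L\theta_c$ is a nonzero constant multiple of $du$ or $du/u$ for some $u\in k\setminus C$. A move of type (a) makes $u$ a coordinate. A move of type (b) then replaces it by $g\in B$.

We may now assume $x_1\in B$, by Lemma 11. This finishes the case $n=1$.

*Step 2: the remaining coordinates, up to constants.* Put $z=(x_2,\dots,x_n)$. Keep only the derivations that kill $x_1$. Let $C'$ be their constants in $K$, and let $C''=C'\cap B$. Both fields are algebraically closed. From now on we work with these $n-1$ derivations, in a differential closure of $K$. Moves for this structure are also moves for the original one.

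The field $B$ contains a coordinate system $(x_1,y')$, so $\overline{BC'}$ is a D-subfield for the new structure. By (F2), $K$ is IPV over both $\overline{C'(z)}$ and $\overline{BC'}$. By induction on $n$ and Lemma 11, we may assume $z\subset\overline{BC'}$.

*Step 3: removing the constants.* Let $b$ and $c$ be transcendence bases of $B$ and $C'$ over $C''$. There is a sequence of IPV adjunctions over $C''(z)$ that begins with the constants $c$ and produces $b$.

Choose a finitely generated $B$-algebra $R$, stable under $\partial/\partial y'$, that contains $z$ and this sequence. Invert in $R$ the following elements:

- the Jacobian determinant of $z$ with respect to $y'$;
- the denominators, determinants and leading coefficients occurring in the sequence and in the expressions for $b$;
- the leading coefficients of algebraic equations for the entries of $z$ over $B[c]$.

Apply (F2) to $R$ over $B$. The image of $c$ lies in $C''$. So the image $z^0$ of $z$ is algebraic over $B$, and hence lies in $B$. Its Jacobian is invertible, and the homomorphism intertwines $\partial/\partial z$ with $\partial/\partial z^0$. The image of the sequence shows that $B$ is IPV over $\overline{C''(z^0)}$.

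It follows that $\overline{BC'}$, and then $K$, is IPV over $\overline{C'(z^0)}$. Induction on $n$, followed by Steinitz exchange, gives moves in $K$ from $z$ to $z^0$. The resulting system $(x_1,z^0)$ lies in $B$. ∎

**Proof of Theorem 3.** A $\mathcal C$-triangular map has components in $\mathcal C$, and its inverse is $\mathcal C$-triangular. Since $\mathcal C$ is closed under composition, this gives sufficiency.

Conversely, let $y=F(x)$, where $F$ and $F^{-1}$ have components in $\mathcal C$. Let $K$ be the smallest D-field containing $x$ and $y$. It is IPV over both $\overline{\mathbb C(x)}$ and $\overline{\mathbb C(y)}$. Proposition 12 and Steinitz exchange give moves in $K$ from $x$ to $y$. Factor those of type (b) as in (3).

The finitely many elements involved can be regarded as holomorphic functions on a small ball. As functions of $x$, they all belong to $\mathcal C$.

Suppose inductively that the moves made so far are composites of $\mathcal C$-triangular maps and permutations. Then $x$ belongs to $\mathcal C$ as a function of the current coordinates, and so do the coefficients of the next move. These coefficients do not depend on the coordinate being moved. Treating that coordinate as a constant and applying (F2), we see that they belong to $\mathcal C$ as functions of the other coordinates. So the next move is $\mathcal C$-triangular up to permutations. This completes the induction. ∎
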